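# Halphen Pencils on Arbitrary Quasismooth Fano Threefold Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to birational automorphisms, the pencils of surfaces of Kodaira dimension zero on every quasismooth member of the 95 families of Fano threefold hypersurfaces. No generality assumption is made.

*Keywords.* Halphen pencil, K3 surface, Kawamata blow up, weighted Fano hypersurface.

# Part I. Introduction

We work over $\mathbb C$.

## 1. Introduction

A pencil of plane curves of geometric genus one is Cremona equivalent to a pencil of curves of degree $3m$ with nine $m$-fold points. This was found by Bertini and proved by Dolgachev [Do]. One can ask for a similar normal form on a Fano threefold.

**Definition 1.1.** A *Halphen pencil* is a pencil whose general member is irreducible and birational to a smooth surface of Kodaira dimension zero.

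Let $X=\{F=0\}\subset\mathbb P(1,a_1,a_2,a_3,a_4)$ be a quasismooth hypersurface of degree $d=\sum a_i$ with terminal singularities, where $a_1\le\dots\le a_4$. Let $\gimel$ be its number in the list of 95 families [IF], called *the list* below. The following theorem is proved in [CPR] for general $X$ and in [CP2] for all $X$.

**Theorem 1.2.** *The threefold $X$ is not birational to a fibration by uniruled curves or surfaces. Every mobile linear system is carried by an element of $\mathrm{Bir}(X)$ to a system $\mathcal M\subset|-nK_X|$ such that $(X,\frac1n\mathcal M)$ is canonical.*

After Ryder's work on several families [Ry1], Cheltsov and Park classified the Halphen pencils on a *general* member of each family [CP1]. Cheltsov and Karzhemanov removed the generality assumption for quartics [CK]. We remove it for all the families. Three constructions are needed.

**Example I.** If $a_1<a_2$, take the pencil $|-a_1K_X|$.

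**Example II.** Let $x,s,v_1,v_2,v_3$ be homogeneous coordinates, with $x$ of weight $1$ and $s$ of weight $n$. Suppose that there are positive integers $b_1,b_2,b_3$ such that every monomial $x^is^jv_1^{k_1}v_2^{k_2}v_3^{k_3}$ of $F$ satisfies
$$b_1k_1+b_2k_2+b_3k_3\le 1+b_1+b_2+b_3 .$$
Take the pencil $\langle x^n,s\rangle$. Every pencil in $|-K_X|$ is of this kind.

**Example III** (Iskovskikh, see [CK]). Suppose that $X$ is a quartic $w^3x+w^2q_2+wxp_2+q_4=0$, where $q_i$ and $p_i$ are forms of degree $i$ in $x,y,z,t$. Take the pencil $\langle x^2,wx+q_2\rangle$.

**Theorem 1.3.** *Let $X$ be any quasismooth member of the 95 families.*

1. *The pencils of Examples I, II and III are Halphen pencils, and their general members are birational to K3 surfaces.*
2. *Every Halphen pencil on $X$ is carried by an element of $\mathrm{Bir}(X)$ to one of these pencils that lies in $|-nK_X|$ with $n\le8$. If $a_1=1$, then either $n=1$, or $n=2$ and $\gimel\in\{1,4,7,12,13,16\}$.*

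**Corollary 1.4.** *No quasismooth member of the 95 families is birational to a fibration by Enriques, abelian or bielliptic surfaces.*

The value $n=8$ occurs for $\gimel=84$ and $93$ by [CP1]. The classification in [CP1] does not persist for special members. The following quasismooth threefolds carry pencils of Example II that are absent from it.

| $\gimel$ | $F$ | pencil | $(b_1,b_2,b_3)$ |
|---|---|---|---|
| 16 | $w^2z+t^3+z^6+y^{12}+x^{12}$ | $\langle(x+cy)^2,z\rangle$, $c\in\mathbb C$ | $(1,4,6)$ |
| 19 | $y^4w+w^3+z^4+t^4+x^{12}$ | $\langle x^4,w\rangle$ | $(1,1,1)$ |
| 27 | $y^6z+z^5+t^3+w^3+x^{15}$ | $\langle x^3,z\rangle$ | $(1,2,2)$ |

Part II treats the case $a_1\ge2$. We show that the pencil contains $x^n$, bound $n$ by Riemann–Roch, and then determine the second generator. Part III treats the case $a_1=1$ by restricting to anticanonical surfaces.

The analysis of towers of Kawamata blow ups follows [CP1]. Lemma 2.3 is a form of Zak's theorem on tangencies. Lemma 2.4 adapts Pukhlikov's residual curves [Pu] and replaces the curve exclusion theorem, proved for general $X$ in [Ry2]. Nadel vanishing is used as in [SZ]. Section 6 is modelled on the study of multiple fibres in [MP] and on the bound of Nikulin and Mukai for symplectic automorphisms [Mu].

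## 2. Preliminaries

The coordinates are $x,y,z,t,w$ in order of weight, unless we rename them, and $a_v$ is the weight of a variable $v$. Put $A=-K_X$, so that $A^3=d/(a_1a_2a_3a_4)$. The ring $R=\mathbb C[x,y,z,t,w]/(F)$ is factorial, and $V=\operatorname{Spec}R$ is smooth away from the origin. A *linear form* is an element of $R_1$. If $\gimel\ne1$, then $F$ contains $w^2$ or $w^2v$ for some variable $v$, so $2a_4\le d\le3a_4$.

Let $(X,\frac1n\mathcal M)$ be canonical, with $\mathcal M$ mobile. An exceptional divisor is *crepant* if its discrepancy for this pair is zero. Its centre is then called a *centre*. We use the following facts from [Co] and [Ka].

- If a curve is a centre, then $\mathcal M$ has multiplicity $n$ along it.
- If a terminal quotient point is a centre, then its Kawamata blow up is crepant.
- If a smooth point $Q$ is a centre, then $\operatorname{mult}_Q(\mathcal M^2)\ge4n^2$. For a smooth surface $T\ni Q$, the pair $(T,\frac1n\mathcal M|_T)$ is not klt at $Q$. If moreover $\mathcal M|_T=\mu nL+\mathcal L$ near $Q$, with $L$ smooth, $\mathcal L$ mobile and $\mu\le1$, then $(\mathcal L^2)_Q\ge4(1-\mu)n^2$ (*Corti's inequality*).

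**Lemma 2.1.** *Name the five variables $q,u,s,v_1,v_2$ in any order. Then $F$ contains a monomial $q^bu^c$, $v_1q^bu^c$ or $v_2q^bu^c$.*

*Proof.* Otherwise $F$ and all its partial derivatives except $F_s$ vanish on the line $v_1=v_2=s=0$. But $F_s$ has a zero on this line. ∎

**Lemma 2.2.** *Let $\gimel\neq1$, and let $v_1,v_2$ be variables of weight at most $3$ other than $x$ and $w$. Then $\mathbb C[x,v_1,v_2]$ is algebraically closed in $R$.*

*Proof.* The degree of $F$ in $w$ is at most $3$. If the generic fibre of $(x:v_1:v_2)$ were geometrically reducible, its conjugate components would be linear in $w$, hence rational. This contradicts Theorem 1.2. So an algebraic element is a rational function of $x,v_1,v_2$.

If it had a denominator, then $X$ would contain a whole fibre $\{k_1=k_2=0\}$ of the ambient projection, where $\deg k_i<d$. Then $F=k_1Q_1+k_2Q_2$, contrary to quasismoothness. ∎

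**Lemma 2.3.** *Let $g$ be a form of degree less than $d$, and let $C\subset X$ be a curve. Then $\operatorname{mult}_C(g|_X)$ equals the order of $g$ along $C$ in the ambient space. In particular, the members of $|A|$ are normal.*

*Proof.* Otherwise the leading Taylor form of $g$ along the cone over $C$ is divisible by $dF$. Since $dF$ vanishes only at the origin, the coefficients of the quotient are regular on the normalized punctured cone. They are homogeneous of negative degree, so they are zero, which is absurd. ∎

**Lemma 2.4.** *Let $\gimel\ne1$, let $0\ne g\in R_n$, and let $\mu$ be the multiplicity of $g$ along a curve $C\subset X$.*

1. *If $a_1\ge2$ and $x\nmid g$, then $\mu\le n/2$.*
2. *If $\mu\ge n$, then $g$ is algebraic over the linear forms that vanish on the tangent plane to the cone over $C$ at a general point.*

*Proof.* Fix $k\ge1$ and put $e=2k-1$. In (2) take $k=1$. Let $B$ be the normalization of a curve in $\mathbb P^4$ that is mapped onto $C$ by $c(z)=(z_i^{ka_i})$, where $a_0=1$. Let $H$ be the hyperplane class of $B$.

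Take a general point $c_0=c(z^0)$ of the cone over $C$ and a general point $c_1\in V$. In (1) we require $x(c_1)=x(c_0)$. Both $V$ and, in (1), its slice $x=x(c_0)$ are irreducible, nonlinear and smooth at $c_0$. So they are not cones with vertex $c_0$. Hence the line $c_0c_1$ is transversal to $V$ at $c_1$. Also $g(c_1)\ne0$.

Choose forms $\xi_i(z)$ of degree $ka_i-e$ with $\xi(z^0)=c_1-c_0$, taking $\xi_0=0$ in (1). Let $\tau$ be the fibre coordinate on the total space of $eH$. Let $B'$ be the smooth completion of the component of $\{F(c+\tau\xi)=0\}$ through $(z^0,1)$. The divisors $Z_0$ and $Z_\infty$ of zeros and poles of $\tau$ on $B'$ satisfy $\deg Z_0-\deg Z_\infty=e\deg_{B'}H>0$.

Now $G=g(c+\tau\xi)$ is a nonzero meromorphic section of $nkH$ on $B'$, of degree at most $nk/e$ in $\tau$. The function $g|_V$ has order at least $\mu$ at every point of the punctured cone over $C$. Therefore
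$$\operatorname{div}G\ge\mu Z_0-\tfrac{nk}{e}Z_\infty .$$
Taking degrees gives $\mu\le nk/e$. Letting $k\to\infty$ proves (1).

In (2), the inequality shows that $G/\tau^n$ is constant on $B'$. Let $\dot c$ be a non-radial tangent vector to the cone over $C$ at $c_0$. The derivative $\dot\xi$ can be prescribed freely in the coordinates of weight at least $2$, and it is zero in the others. If $\dot c+\dot\xi$ is tangent to $V$ at $c_1$, then $\dot\tau=0$ by transversality, so $dg(\dot c+\dot\xi)=0$. Thus, at a general point of $V$, the differential $dg$ is a combination of the linear forms in the statement. ∎

## 3. General results

**Proposition 3.1.** *The pencils of Examples I, II and III are Halphen pencils. In Examples II and III the general member is birational to a K3 surface.*

*Proof.* The general member is irreducible because $R$ is factorial. It is not uniruled by Theorem 1.2.

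In Example II, put $x=1$ and $s=\lambda$. The member is then birational to a surface $\Sigma\subset\mathbb P=\mathbb P(1,b_1,b_2,b_3)$ with $-(K_{\mathbb P}+\Sigma)$ nef. As $\Sigma$ is not uniruled, adjunction shows that it is anticanonical and normal, with canonical singularities. Since $H^1(\mathcal O_\Sigma)=0$, it is a K3 surface. In Example III, put $x=1$ and $w=\lambda-q_2$. This gives a quartic surface, and the same argument applies.

For general $X$, Example I is a Halphen pencil by [CP1]. Plurigenera do not increase under specialization [Ta], so the same holds for every $X$. ∎

From now on $\mathcal M\subset|nA|$ is a Halphen pencil and $g$ is its general member. By Theorem 1.2 we may assume that $(X,\frac1n\mathcal M)$ is canonical. We also assume that $\gimel\ne1$, since by [CK] a Halphen pencil on a smooth quartic lies in $|A|$ or is as in Example III.

For a crepant divisor $E$, let $v_E$ be its valuation and $a_E$ its discrepancy over $X$. For a form $f$ put
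$$\delta(f)=\delta_E(f)=a_E\deg f-v_E(f)\in\mathbb Z .$$
Call $f$ *good* if $\delta_E(f)\le0$ for every crepant $E$. The members of $\mathcal M$ are good.

**Lemma 3.2.** *If a linear form $x$ is good, then $x^n\in\mathcal M$. If another coordinate $s$ is good as well, then $\mathcal M=\langle x^{a_s},s\rangle$.*

*Proof.* Let $W\to X$ be a resolution on which $\mathcal M$ is free, with general member $\Phi$. Then $K_W+\frac1n\Phi\sim_{\mathbb Q}\sum e_iE_i$, where the $E_i$ are exceptional and $e_i\ge0$. If $f$ is good, the restriction of $f^n/g^{\deg f}$ to $\Phi$ has poles only on the $E_i$ with $e_i>0$. Since $K_\Phi\sim_{\mathbb Q}\sum e_iE_i|_\Phi$ and $\kappa(\Phi)=0$, this restriction is constant. Both claims follow. ∎

## 4. Notations and set-up

Let $P$ be a singular point of index $r$. After a change of coordinates, one of the following holds.

- $P$ is a *vertex*: a single variable $u$, of weight $r$, is nonzero at $P$, and $F=u^ms+(\text{terms of order}\ge2\text{ at }P)$.
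- Exactly two variables $u,s$ are nonzero at $P$. Their weights have greatest common divisor $r$, and neither weight divides the other.

We call $s$ the *tangent variable*. The other three variables, the *local variables*, are orbifold coordinates at $P$ and have finitely many common zeros on $X$. Every form is expanded as a series in them. Multiplicities at $P$ are taken in the orbifold chart.

Give some orbifold coordinates the weights $J,\alpha,\beta$. If $P$ is an isolated common zero of forms $f_1,f_2,f_3$, then Bézout's theorem gives
$$\prod\operatorname{wt}(f_i)\le rJ\alpha\beta A^3\prod\deg f_i .\tag{4.1}$$

**Lemma 4.2.** *Let $E$ be crepant with centre $P$. One can name the local variables $x',p,q$, with $a_{x'}\equiv1 \pmod r$, and choose $\ell=x'+h(p,q)$, so that $rv_E$ is the monomial valuation with weights $(J,\alpha,\beta)$ on $(\ell,p,q)$. Here $J=ra_E$ is not divisible by $r$, and $\alpha$ and $\beta=r-\alpha$ are the residues of $Ja_p$ and $Ja_q$ modulo $r$.*

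*If $J<r$, one may take $h=0$. If $J>r$, then the weights $(J-r,\alpha,\beta)$ define a crepant divisor $E^-$, and the initial form of $g$ for $E^-$ is $\ell^n$.*

*Proof.* Perform Kawamata blow ups as long as the centre of $E$ is a singular point. They are crepant. Their divisors $E_j$ belong to the economic resolution [Re], so they have the stated weights with $J=j<r$.

Suppose that $E$ is none of them. Then its centre $Z$ on the last divisor $E_j\cong\mathbb P(1,a,b)$ is not a singular point. The pencil cuts out curves of degree $n$ on $E_j$. Intersecting with $\mathcal O(ab)$, as in [CP1], shows that $Z\in|\mathcal O(1)|$ and that the pencil cuts out $nZ$. So the initial form $\operatorname{in}_jg$ equals $\ell^n$ for a polynomial $\ell$.

At each earlier step, $\operatorname{in}_ig$ is a form of degree $n$ on some $\mathbb P(1,a,b)$. The next blow up, say at the point of index $a$, gives its coordinates the weights $(1,0,b\bmod a)$. By crepancy every monomial of $\operatorname{in}_ig$ has new weight at least $n$, hence exactly $n$, and so survives in the next initial form. Thus the monomials of $\operatorname{in}_1g$ occur in $\ell^n$. Therefore $\ell$ contains a local variable $x'$ linearly.

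Blowing up the generic point of $Z=\{\ell=0\}$ raises the weight of $\ell$ by $r$. The new initial form of $g$ is monic of degree $n$ in $\ell$. If the new divisor is not $E$, then the centre of $E$ on it is a curve of multiplicity $n$ dominating $Z$. So the initial form is $(\ell+h')^n$ with $h'=h'(p,q)$. Replace $\ell$ by $\ell+h'$ and repeat. The process stops because the discrepancy grows. ∎

**Lemma 4.3.** *Let $J>r$. Suppose that a linear form $z$ has weight $J-r$ and contains a monomial $p^k$ of this weight. Suppose that $\beta\ge k$, which is automatic if $J<2r$. Put $b=a_p$ if $a_p>1$, and $b=a_{x'}$ otherwise. If $b>1$ and the weights $a_{x'},a_p,a_s$ are $1,b,\sigma$ in some order, then*
$$\sigma=1\quad\text{and}\quad(k+r/\alpha)\,b\le d .$$

*Proof.* On $q=0$, the initial forms of $z$ and $g$ for $E^-$ are coprime. So for general $c$ the surface $q=cz^{a_q}$ contains no base curve through $P$. By (4.1), we have $k\alpha+r=J\le r\alpha a_qA^3$. Since $d=b+\sigma+a_u+a_q$ and $a_q\le d/2$, this gives
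$$(k+r/\alpha)\,b\sigma\le rd/a_u\le2(b+\sigma+r).$$
Now $kb\equiv1\pmod r$, so $\beta b\ge kb\ge r+1$. Hence $(k+r/\alpha)b>r+b+2$, which excludes $\sigma\ge2$. ∎

Suppose next that $P$ is a vertex and $h=0$. We then call $E$ *monomial*. Adding to $s$ a polynomial in the other variables, make its weight as large as possible. Its initial form is then $H/u^l$, where $l\ge1$ and $u\nmid H$. Put
$$s_*=u^ls-H .$$
Grade the polynomial ring by the values of $\delta$ on the variables. Write $\deg_\delta f$ and $\hat f$ for the degree and the top form of a polynomial $f$. Then $\hat F=u^{m-l}s_*$, and $s_*$ generates the relations among the initial forms of the variables. Hence
$$\delta(f)=\deg_\delta f\quad\text{unless } s_*\mid\hat f.\tag{4.4}$$
If $u\nmid\hat F$, then every nonzero form in $R$ has a representative $f$ with $s_*\nmid\hat f$.

If $x'=x$, then $a_p+a_q=(m-1)r$ and
$$\delta(x)=0,\quad\delta(u)=J,\quad\delta(p)=\lfloor Ja_p/r\rfloor,\quad\delta(q)=\lfloor Ja_q/r\rfloor,\quad \delta(p)+\delta(q)=(m-1)J-1.$$
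Since $\deg_\delta F=mJ+\delta(s)$, we obtain:

**(4.5)** *Suppose that $x'=x$, that $\delta(p),\delta(q)>0$ and $\delta(s)\ge0$, and that $s_*\nmid\hat g$. Then $\delta(s)=0$ and $g\in\mathbb C[x,s]$. So $\mathcal M=\langle x^{a_s},s\rangle$ is a pencil of Example II.*

For a local variable $q$, a *$q$-monomial* is a monomial of $F$ given by Lemma 2.1 for $q,u,s$. It is divisible by $q$.

**Lemma 4.6.** *Let $E$ be monomial, and let $f$ be a polynomial that does not involve the local variable $q$. Let $i$ be the multiplicity of $s_*$ in $\hat f$, and let $\theta$ be the weight of a $q$-monomial. Then*
$$\delta(f)\ge\deg_\delta f-i\,(\theta-\operatorname{wt}s)/r .$$

*Proof.* Write the expansion of $s$ as $\varphi_0+\varphi_1$, where $\varphi_0$ is free of $q$ and $q\mid\varphi_1$. As $\varphi_0$ has order at least $2$, the $q$-monomial survives in $F|_{s=\varphi_0}$. This series is a unit times $\varphi_1$, so $\operatorname{wt}\varphi_1\le\theta$.

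The terms of $\sum_j\partial_s^jf(\varphi_0)\varphi_1^j/j!$ have initial forms of different degrees in $q$. Hence $\operatorname{wt}f\le\operatorname{wt}\partial_s^if(\varphi_0)+i\theta$. If $i=0$, the lemma is (4.4). If $i>0$, then $H$ is free of $q$, so $\varphi_0$ and $s$ have the same initial form. Since $s_*\nmid\partial_s^i\hat f$, the claim follows. ∎

# Part II. Fano threefold hypersurfaces with a single anticanonical surface

In this part $a_1\ge2$. By Lemma 2.4, the pencil has multiplicity at most $n/2$ along every curve. In particular, no curve is a centre.

## 5. The multiple member

**Proposition 5.1.** *Every centre is a singular point, and $x$ is good. Hence $\mathcal M=\langle x^n,g\rangle$.*

*Proof.* For $c<2$, the pair $(X,\frac cn\mathcal M)$ is klt outside a finite set. Apply Nadel vanishing with $c$ close to $2$. It shows that, for every crepant $E$, each local section of $\mathcal O(A)$ at its centre is a constant multiple of $x$ plus a section with $v_E\ge a_E-1$.

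If the centre is a smooth point $Q$, then $a_E\ge2$, so $x(Q)\ne0$. Then $Q$ is cut out by forms of degree at most $a_4$. This gives $4\le a_4A^3=d/(a_1a_2a_3)$, which is false.

Suppose that $\delta_E(x)>0$, and choose $E$ with $J$ minimal. Since $\operatorname{wt}x\equiv J\pmod r$, we have $J>r$. Since $\delta_{E^-}(x)\le0$, we have $\operatorname{wt}x=J-r$. So every local section of $\mathcal O(A)$ has weight at least $J-r$.

A monomial of $x$ of weight $J-r$ is therefore divisible by none of $\ell$, $pq$, $p^r$, $q^r$. We may assume that it is $p^k$ with $k<r$. The section $q^{r-k}$ has weight at least $k\alpha$, which gives $\beta\ge k$. Lemma 4.3 now produces a second variable of weight $1$, a contradiction. ∎

## 6. The degree of the pencil

For a crepant divisor with centre $P$, consider the following property.

**(S$_k$)** For every local section $\varphi$ of $\mathcal O(kA)$ at $P$, there is $f\in R_k$ with $\delta(\varphi-f)\le0$.

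**Proposition 6.1.** *One of the following holds.*

1. *The general member is birational to a K3 surface, and $n\le8$. If the polynomial $g$ has order $\mu$ at $P$, then (S$_k$) holds whenever $(k+1)\mu\le n$.*
2. *We have $8\le n\le12$ and $a_1+a_2\le5$, and $g$ involves only variables of weight at most $3$.*

*Proof.* Take $W$ as in Lemma 3.2 and run the minimal model program over $\mathbb P^1$. We get $\pi\colon Y\to\mathbb P^1$ with $Y$ terminal. The image of $\sum e_iE_i$ is vertical and $\pi$-nef, and it contains no whole fibre, so it is zero. By Proposition 5.1, the form $x$ defines a divisor $S\sim-K_Y$, and $nS$ is a fibre. Thus a general fibre $\Phi$ is a K3 surface or an abelian surface.

The sheaves $R^i\pi_*\mathcal O(kS)$ are torsion free [Ko]. For $i=0$ we get $\mathcal O(\lfloor k/n\rfloor)$, and for $i=2$ duality gives $\mathcal O(\lfloor k/n\rfloor-1)$. Put
$$e(k)=\deg R^1\pi_*\mathcal O(kS)-\deg R^1\pi_*\mathcal O((k-1)S).$$
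This function is nonnegative and $n$-periodic, and its sum over a period is $h^1(\mathcal O_\Phi)$. Since $\mathcal O_Y$ has no higher cohomology, $h^1(Y,kS)=e(1)+\dots+e(k)$.

Let $\{(r_i,b_i)\}$ be the basket of $Y$. Each $r_i$ divides $n$. Put $c(k)=\sum_i\overline{kb_i}(r_i-\overline{kb_i})/2r_i$, where the bar denotes the residue modulo $r_i$. Reid's formula [Re] gives $\chi(kS)-\chi((k-1)S)=2-c(k)$. Comparing with the direct images, we get $e(0)=0$, and $c(k)=2+e(k)$ for $n\nmid k$.

Let $\zeta\ne1$ be an $n$-th root of unity. Multiplying by $\zeta^k$ and summing over a period gives
$$\sum_{i:\ \zeta^{r_i}=1}\frac{n/r_i}{|1-\zeta^{b_i'}|^2}=2-\sum_{k\bmod n}e(k)\zeta^k,\qquad b_ib_i'\equiv1\pmod{r_i}.\tag{6.2}$$
For primitive $\zeta$ the right side is nonzero, so some $r_i$ equals $n$. Choosing $\zeta$ suitably, we get $1/(4\sin^2\frac\pi n)\le2+h^1(\mathcal O_\Phi)$. So $n\le8$ if $\Phi$ is a K3 surface, and $n\le12$ if it is abelian.

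Suppose that $\Phi$ is a K3 surface, so that $H^1(Y,kS)=0$. We may assume that there is a morphism $\psi\colon W\to Y$. Then $K_W+\lceil(k+1)\psi^*S\rceil$ has no $H^1$, and neither does its direct image on $X$. This direct image is the subsheaf of $\mathcal O(kA)$ defined by the multiplier ideal of $\frac{k+1}n\mathcal M$, and its sections have $\delta\le0$. If $(k+1)\mu\le n$, then by Lemma 2.3 its cosupport contains no curve through $P$. This proves (S$_k$).

Suppose that $\Phi$ is abelian. As $c(k)=c(-k)$, the right side of (6.2) is $2-\zeta^{k_1}-\zeta^{-k_1}$ for some $0<k_1\le n/2$. The left side is always positive, so $\gcd(k_1,n)=1$. Hence $k_1\le5$. By duality, $H^2(Y,-(k_1+1)S)\ne0$.

Take the cyclic cover of large degree defined by $S$ and branched along general fibres $\Phi_i$. Hodge symmetry on this cover [EV] gives a nonzero section of $T_Y(-\log\sum\Phi_i)(k_1S)$. It is tangent to many fibres, hence to all of them. It lifts to a derivation of $R$ of degree $k_1$. The partial derivatives of $F$ form a regular sequence. So, modulo the Euler field, this derivation is a combination $v$ of the fields $F_i\partial_j-F_j\partial_i$, which have degree $d-a_i-a_j$.

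Such a field has degree at least $4$. If its degree is at most $5$, then it involves $w$ and does not involve $x$. So $n\ge2k_1\ge8$, and the coefficients of the combination are multiples of $1$ or $x$. After a change of coordinates, $v$ is a multiple of a single such field. It kills $x$, $g$, and two further variables whose weights have sum at most $5$. Lemma 2.2 gives (2). ∎

For the rest of Part II, assume that $\mathcal M\ne|a_1A|$. By Lemma 3.2, a general form $y$ of degree $a_1$ is not good. Choose a crepant $E$ with $\delta(y)>0$ and with $J$ minimal, and let $P$ be its centre. Then $Ja_1\ge r$.

## 7. Cases $\gimel=32$, $49$ and $64$

**Proposition 7.1.** *The tangent variable at $P$ is not $x$.*

*Proof.* Suppose that it is. Then $P$ is a vertex and $r\mid d-1$. By the list, $(\gimel,r)$ is one of
$$(27,2),(33,2),(48,2),(65,2),(32,3),(40,3),(68,3),(80,3),(61,4),(49,5),(64,5),(95,5),(84,7),(93,7).$$
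For the Kawamata blow up of $P$ we have $\operatorname{wt}x\ge r+1$ and $\operatorname{wt}g=n$. Apply (4.1) to $x$, $g$ and a general combination $G$ of powers of the local variables. It says that $r+1$ is at most $d$ times the product of the two largest ratios $\operatorname{wt}(v)/a_v$ among the local variables $v$. This fails except for $\gimel=32,49,64$, where it is an equality. In these cases the smallest ratio belongs only to $w$, $t$, $t$ respectively.

Equality means that $x,g,G$ vanish together only at $P$, and that their initial forms have no common zero. So the two local variables of larger ratio vanish on the curve $x=g=0$. One of them is $y$. Modulo $x$ and $y$, the polynomial $F$ is $t^4$, $w^3$, $w^2$ respectively, so $x=y=0$ is a single line $L$. Hence we may assume that $g\equiv y^{n/a_1}\pmod x$.

The form $g$ vanishes on $L$. For $\gimel=49,64$, the line $L$ is the $t$-axis, so Lemma 4.2 gives $2\le J<r$. For $\gimel=32$ it is the $w$-axis, so by minimality either $J=2$, or $J=4$ and $\ell=t$. In all cases $E$ is monomial.

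Let $\gimel=49$. Then $n=6$ and $g=y^2+cxz+x^3(\cdots)$, with $c\ne0$ because $\delta(y)>0$. By Lemma 2.1, $F$ contains $t^3y$. So the expansion of $g$ contains $t^3y$, whose weight is less than $6J$. This is a contradiction.

Let $\gimel=32$ or $64$. Then $F$ contains $w^2y$ or $w^2$, of weight $\theta<2r$. Since $\theta\equiv\operatorname{wt}x\pmod r$, we have $\theta-\operatorname{wt}x\le r$. The polynomial $g$ is free of $w$. Indeed, the only possible term is $xw$ for $\gimel=32$, and it would leave in the expansion the monomial $yw^3$, of weight less than $8J$. Lemma 4.6 gives $\delta(g)\ge n/2-n/(r+1)>0$, a contradiction. ∎

## 8. The remaining cases

Now $x$ is a good local variable, so in Lemma 4.2 we may take $\ell=x$. Since $Ja_1\ge r$, we have $\delta(p),\delta(q)>0$.

Suppose that $P$ is not a vertex. Then $a_u,a_s\ge4$ and $\operatorname{lcm}(a_u,a_s)\ge12$. By Proposition 6.1, distinct monomials of $g$ have distinct initial terms. Every variable other than $x$ has $\delta>0$, so $\delta(g)>0$, which is false.

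So $P$ is a vertex and $E$ is monomial. By minimality, $J=1$ if and only if $r=a_1$.

**Lemma 8.1.** *We have $\delta(s)\ge0$.*

*Proof.* This is clear if $s$ is the only variable of weight $a_1$. Otherwise name $p,q$ so that $\rho=\delta(q)/a_q\ge\delta(p)/a_p$. Then $\rho r\ge J-\frac1{m-1}$, with equality only if the two ratios agree. A $q$-monomial has $\delta$-degree at least
$$\min\{\rho(d-1),\ \delta(p)+\rho(d-a_p)\}\ \ge\ mJ-1-\tfrac1{m-1}+\rho(a_s-1),$$
and this inequality is strict if the two ratios differ. We must show that this degree exceeds $mJ-1$.

If $r=a_1$, then $\rho(m-1)(a_s-1)\ge(\delta(p)+\delta(q))(a_s-1)/r>1$. Here we use that $\delta(p)+\delta(q)\ge3$ when $r=a_s=2$.

If $a_1\in\{a_p,a_q\}$, then $\rho\ge1/a_1$. This suffices for $m\ge3$, since the case $m=3$, $a_s=a_1=2$ is not in the list. For $m=2$, the weights $a_p,a_q$ are coprime, so the two ratios cannot both be $1/a_1$. This suffices if $a_s>a_1$. There remains $(\gimel,r)=(18,5)$. If $J=3$, then $\rho=\frac12$ and the minimum above is $\frac{11}2>5$. If $J\ge4$, the monomial $t^4$ has $\delta$-degree at least $2J$. ∎

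**Proposition 8.2.** *The pencil $\mathcal M$ is a pencil of Example II with $n\le8$.*

By (4.5) and Proposition 6.1, it is enough to show that $s_*\nmid\hat g$. Suppose that $\hat g=\kappa s_*$. Then $u$ and $s$ occur in $g$, and $r+a_s\le\deg s_*\le n$.

The case $(\gimel,r)=(28,3)$ is impossible. There $n\le8$ and $\operatorname{wt}s=3$. The possible $t$-monomials $t^3u$, $xt^2u^2$, $twu^2$ all have weight $3$, so $\deg s_*\ge9$.

**Lemma 8.3.** *The polynomial $g$ involves $w$. In particular, case (1) of Proposition 6.1 holds.*

*Proof.* Otherwise $w$ is a local variable. Let $\theta$ be the weight of a $w$-monomial. Lemmas 4.6 and 8.1 give $\delta(g)\ge i(J(r+a_s)-\theta)/r$ with $i\ge1$.

If $J\ge2$, then $Ja_s>r$, so $\theta<\max\{3r,J+2r\}<J(r+a_s)$. If $J=1$, then $\theta<2r\le r+a_s$, unless the monomial is $w^3$ and $r\ge3$. For $r+a_s\le8$, this exception is the excluded case $(28,3)$. So $\delta(g)>0$, a contradiction. ∎

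**Lemma 8.4.**

1. *If $J\ge2$ and (S$_r$) holds, then $(\gimel,r)=(18,5)$ or $(19,3)$. In these two cases (S$_3$) fails.*
2. *If $J=1$ and (S$_k$) holds for $r<k<2r$, then $\gimel=19$. In this case (S$_4$) fails.*

*Proof.* (1) The monomial $pq/u^{m-2}$ has degree $r$ and $\delta=J-1>0$. In the expansion of a form of degree $r$, it can come only from $pq$ or from $s$. So $m=2$ or $a_s=r$. Since $r+a_s\le8$, the two stated cases remain.

In both cases let $a_p=2$. For $\gimel=18$, one of $p^4/u$ and $pq^2/u$ has $\delta>0$, but neither occurs in a form of degree $3$. For $\gimel=19$, both $pq/u$ and $p^3/u$ have $\delta>0$, but $s$ is the only monomial of degree $3$ whose expansion has negative powers of $u$.

(2) Suitable multiples of $p$ and $q$ by powers of $u$ have $\delta=1$ and degree strictly between $r$ and $2r$. Linear terms come only from the variables themselves, so $a_p,a_q<2r$. With $r+a_s\le8$, this leaves $\gimel=19$ and the excluded case. For $\gimel=19$, the three monomials $p^2/u$, $pq/u$, $q^2/u$ have degree $4$ and $\delta=1$, and only $s$ can supply them. ∎

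*Proof of Proposition 8.2.* By Lemma 8.4 and Proposition 6.1, the polynomial $g$ has order at least $2$ at $P$. So $\kappa(P)=0$ and $\deg s_*\le7$.

The monomials of $g$ divisible by $s$ have expansions of order at least $3$. They cannot cancel a monomial of order at most $2$ that is prime to $s$ and has $\delta>0$. Since $g$ involves $w$ and $n\le8$, it follows that $a_4\le6$. The list leaves the nine pairs $(\gimel,r)$ below. We use two remarks.

(a) If $n=8$ and $\kappa$ has order $1$ at $P$, then (S$_3$) holds.

(b) The polynomial $g$ has a monomial prime to $x$. If $\kappa$ is a power of $x$, this monomial has $\delta$-degree less than $\delta(s)+lJ$.

*Cases $(18,5)$ and $(27,2)$.* Here $\deg s_*=7$. Indeed, $\deg s_*=5$ would give $H\in\mathbb C[x,u]$ and $\delta(s)<0$. So $n=8$ and $\kappa=x$, and (a) contradicts Lemma 8.4.

*Case $(28,4)$.* Again $n=8$ and $\kappa=x$. Let $q=w$. The monomials $u^2$, $pq$, $sq$ have $\delta$-degree at least $\delta(s)+J$, contrary to (b).

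*Cases $(19,2)$ and $(23,2)$.* Here $a_s=4$, $\deg s_*=6$, and $\kappa$ is a power of $x$. If $\delta(s)=0$, then the $q$-monomial of Lemma 8.1 has order $4$ and occurs in $\hat F$, so $\deg s_*\ge10$. Hence $\delta(s)=1$. Every monomial of degree $7$ or $8$ prime to $x$ then has $\delta$-degree at least $2$, contrary to (b).

*Case $(19,3)$.* Let $a_p=2$ and $a_q=4$. If $\kappa=p$, then (a) contradicts Lemma 8.4. Otherwise $\kappa$ is a power of $x$. The monomial $q^3$ is not in $\hat F$, so $\delta(s)>3\delta(q)-3J$. This gives $\delta(ps)\ge J$. Each of $p^2$, $q$, $u$ also has $\delta\ge J\ge\delta(s)$. So every monomial of degree $7$ or $8$ prime to $x$ violates (b).

*Case $(23,3)$.* Here $s=y$, $\delta(s)>0$ and $\deg s_*=5$. So $H=xt$ and $J\ge4$. Then $\operatorname{wt}s\ge5\ge\operatorname{wt}(w^2t)$, so $w^2t$ occurs in $\hat F=u^3s_*$. This is absurd.

*Case $(23,4)$.* Here $s=y$, $\delta(s)>0$ and $\deg s_*=6$. The monomial $w^2u$ has weight at most $6$ and is not in $\hat F$. So $s,z,w$ have weights $2,1,3$, and $J\ge3$. If $\kappa=s$, then $g$ contains $us^2$, and its expansion contains $w^4$, of weight $12<8J$. If $\kappa=x^i$, then $\hat g$ has weight at least $2+3i$. But every monomial of degree $6+i$ prime to $x$ has weight at most $2+3i$, contrary to (b).

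*Case $(18,2)$.* Here $\delta(s)=0$. The possible $w$-monomials $w^2u$, $twu^2$, $xwu^3$ have weight $2$, so those present occur in $\hat F$. As $\deg s_*\le7$, only the last is present. Thus $F$ contains $w^2s$, we have $\hat F=u^3s_*$, and $H\equiv xw+ct^2\pmod u$. Also $\kappa\in\mathbb C[x,s]$.

Let $F_4$ be the part of $F$ of $\delta$-degree $4$. Since $\delta(\kappa F-u^3g)\le3$, it follows from (4.4) that $\kappa F_4\in(u,s_*)$. But, after scaling,
$$F_4\equiv t^4+w^2s+c'xwt^2+c''x^2w^2\pmod u ,$$
and this is not divisible by $xw+ct^2$. ∎

# Part III. Fano threefold hypersurfaces with anticanonical pencils

In this part $a_1=1$, and we assume that $n\ge2$.

## 9. Curves and smooth points

Let $\langle x,y\rangle$ be a pencil of linear forms, and let $T$ be its general member. The base curve $\Gamma$ has degree $d$ in the weighted plane $x=y=0$. Let $C_i$ be its components, and let $e_i$ be their degrees in this plane. Put $D=\frac1n\{g=0\}|_T$.

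**Lemma 9.1.** *We have $D=\lambda\Gamma+(1-\lambda)D_1$, where $0\le\lambda<1$ and $D_1=\sum c_iC_i+D'\equiv A|_T$ is effective. Here $D'$ contains no $C_i$, and $\sum c_ie_i\le1$.*

*Proof.* Take $\lambda$ maximal. It is less than $1$ because $\mathcal M\ne\langle x,y\rangle$. Then $D_1$ misses some component $C_0$. The surface $T$ is quasismooth at any prescribed finite set, so $C_i\cdot C_0=e_i\deg C_0$ for $i\neq0$, as in the plane. Now use $D_1\cdot C_0=\deg C_0$. ∎

Call a curve *special* if three independent linear forms vanish on it. Special curves occur only for $\gimel=2$ and $5$. They are weighted lines through all the singular points of $X$.

**Lemma 9.2.** *Suppose that a curve $L$ is a centre. Then $L$ is special, and it is the only curve that is a centre. Its blow up gives the only crepant divisor with centre $L$, and no smooth point of $L$ is a centre.*

*Proof.* Since $n\ge2$, Lemmas 2.4 and 2.2 show that $L=\{x=y=z=0\}$ is special and that $\mathcal M\subset\mathbb C[x,y,z]$. A second such curve would force $n=1$.

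Over the smooth locus of $X$, the exceptional divisor of the blow up of $L$ is
$$E_L=\{xF_x+yF_y+zF_z=0\}\subset L\times\mathbb P^2 .$$
It is quasi-finite of degree at most $2$ over $\mathbb P^2$, or over the blow up of $\mathbb P^2$ at a point $o$. The restriction of $\mathcal M$ to $E_L$ is the pull-back of a plane pencil. Let $\mu n$ be the multiplicity of this pencil at $o$, and put $\mu=0$ in the first case. Then $\mu<1$, because $n\ge2$.

So no curve on $E_L$ is a centre. At a point of $E_L$ that is a centre, Corti's inequality would give $4(1-\mu)\le2(1-\mu^2)$, which is false. ∎

**Lemma 9.3.** *No smooth point $Q$ is a centre.*

*Proof.* Suppose that $Q$ is a centre. Let $O_w$ be the point where only $w$ is nonzero. If $d=3a_4$, choose coordinates with $O_w\notin X$.

If a curve is not contracted by the projection from $O_w$, its multiplicity at $Q$ is at most $a_2a_3$ times its degree. We have $a_2a_3A^3\le3$ and $\operatorname{mult}_Q(\mathcal M^2)\ge4n^2$. So $Q$ lies on a contracted curve $C$, and $A^3\ge4\deg C$. By the list, either $C$ is special, or $\gimel\in\{7,12,13,20,25,31\}$ and $C=\{x=y=z=0\}$.

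Suppose that $C$ is special. On a general member of $|A|$ through $C$, we have $C^2=-\frac32$ for $\gimel=2$, and $C^2=-\frac56$ for $\gimel=5$. Put $\mu n=\operatorname{mult}_C\mathcal M$. Corti's inequality reads $4(1-\mu)\le(1-\mu)(A^3-\mu C^2)$. So $\mu=1$, contrary to Lemma 9.2.

In the other cases $\Gamma=C+\Gamma'$. On $C$, the equation of $\Gamma'$ is $w^2$ or $t^3$, or it is $w^2+ct^3$ when $\gimel=7$. So $(T,\Gamma)$ is log canonical at $Q$. The coefficient of $C$ in $D_1$ is at most $\frac12$. The rest of $D_1$ meets $C$ at $Q$ with multiplicity at most $\frac16+A^3<1$. By inversion of adjunction, $(T,D_1)$ is klt at $Q$. Hence $(T,D)$ is klt at $Q$, a contradiction. ∎

A divisor with $J<r$ has $\delta\le0$ on all linear forms. The divisor $E_L$ has $\delta\le0$ on three independent linear forms. So by Lemma 3.2 there is a crepant divisor with $J>r$. By Lemma 4.2 there is one with $J=j+r$, where $0<j<r$.

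## 10. Cases with a tangent variable of weight at least $2$

**Proposition 10.1.** *Let $E$ be crepant with $J=j+r<2r$, and let $a_s\ge2$. Then $\gimel\in\{4,7,12,13,16\}$, and $\mathcal M$ is a pencil of Example II with $n=2$.*

*Proof.* If $a_2=1$, then the local variables are linear and $r=2$. By (4.1) we have $3\le2A^3$, so $\gimel=4$.

Let $a_2>1$. The local variables are $x,y,q$. By Lemma 4.3, $\ell$ does not involve $q$. So we may take $\ell=x$, and the weights are $(J,j,\beta)$ with $\beta=r-j$.

On $T$, give the coordinates $(x,q)$ the weights $(J,\beta)$. Then $\operatorname{wt}D\ge J=\operatorname{wt}\Gamma$, so $\operatorname{wt}D_1\ge J$. The curve $\Gamma$ is smooth at $P$. Let $C$ be its component through $P$, of degree $e\ge a_s$, and let $c\le1/e$ be its coefficient in $D_1$. Then
$$(1-c)J\le\operatorname{wt}D'\le\beta r\,D'\cdot\Gamma\le\beta rA^3(1-ce/d).$$
It follows that
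$$(1-1/e)\,J\le\beta r(d-1)/(a_2a_3a_4).\tag{10.2}$$

If $P$ is not a vertex, then the right side is less than $2$ and the left side is greater than $2$. At a vertex, (10.2) implies
$$(a_s-1)(r+j)\big((m-1)r-1\big)\le(r-j)(mr+a_s-1).$$
For $a_s\ge3$ this forces $a_s=3$, $m=2$, $j=1$. Then (4.1), applied with a general form of degree $r-1$ in the local variables, gives $J\le d/3$, which is false.

For $a_s=2$, either $m=2$ and $j=1$, or $(\gimel,r,j)$ is one of $(12,4,2)$, $(13,3,1)$, $(16,5,2)$, $(21,4,1)$. In the last two cases $\Gamma$ is irreducible, so $e=d$ and (10.2) fails.

*Cases $(12,4,2)$ and $(13,3,1)$.* Here (10.2) gives $e=2$, so $C=\{x=y=s=0\}$. A $q$-monomial is $xq^b$ or $yq^b$, where $b\beta=J$. Hence $\delta(s)\ge0$.

A general fibre of $(x:y:s)$ has degree $2A^3-\deg C=b/r$. It is parametrized by $q$ at $P$, where $x$ and $y$ have order $b$. So it meets $\{g=0\}$ at $P$ with multiplicity at least $nb/r$. Therefore $\mathcal M$ is constant on the fibres, and $g\in\mathbb C[x,y,s]$ by Lemma 2.2. Now apply (4.5).

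*Case $m=2$, $j=1$, where $\gimel=4,7,12,16$.* Write $F=u^2s+uB_1+B_2$, with $B_i$ free of $u$. If $B_1\in(x,s)$, then $\delta(s)=0$ and $u\nmid\hat F$, so (4.5) applies.

Otherwise take the quadratic involution of $P$ [CPR, Theorem 4.9]. It acts on the Kawamata blow up as an isomorphism in codimension one, and it exchanges $E_1$ with $\{s=0\}$. So it preserves the degree of $\mathcal M$. It maps the centre $E_1\cap\{x=0\}$ to the component of $\{x=s=0\}\subset X$ on which $u=-B_2/B_1$. By Lemma 2.4, all members of the transformed pencil are algebraic over $x$. This is absurd. ∎

## 11. Cases with a linear tangent variable

It remains to exclude the case where every crepant divisor with $J>r$ lies over a vertex with a linear tangent variable. At such a vertex, call the tangent variable $y$ and the local variables $x,p,q$, with $x$ linear. Then $d=mr+1$. We apply Lemma 9.1 to $\langle x,y\rangle$. The surface $T$ has coordinates $p,q$, and $\Gamma$ is given by $f=F|_{x=y=0}$.

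**Lemma 11.1.** *If $J=j+r<2r$, then we may take $\ell=x$, and $\operatorname{wt}y\ge J$.*

*Proof.* Suppose not, and take initial forms with respect to $E^-$. Then $\ell$ or $y$ contains a monomial $p^k$ of weight $j$ with $a_p>1$. Lemma 4.3 gives $2ka_p<(k+r/\alpha)a_p\le d$. Hence $m\ge3$, and $a_2>1$ by the list.

Let $a\le a'$ be the weights $a_p,a_q$. By Lemma 9.1,
$$\operatorname{mult}_PD_1\le\frac1a+\frac{d-1}{aa'\operatorname{mult}_Pf}.$$
We have $d-1\le\frac32(a+a')$, and $a=2$ only for $\gimel=12,29$. So $\operatorname{mult}_PD_1<1$, except possibly when $\gimel=12$ and $f$ contains $u^2z^2$. In that case it is less than $2$.

*Suppose that $y$ contains $p^k$.* Then $k\ge2$. The list leaves $\gimel=12$ with $p^k=z^2$, and $\gimel=29$ with $p^k=z^3$. For $\gimel=12$, the form $\ell$ is free of $w$. Otherwise the line $x=y=z=0$, of degree $\frac1{12}$, would meet $\{g=0\}$ at $P$ with multiplicity $n/3$. So in both cases we may take $\ell=x$, after adding a multiple of $y$ to $x$.

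Give $(p,q)$ the weights $(J/k,\beta)$. Then $\operatorname{wt}D\ge J=\operatorname{wt}\Gamma$, so $\operatorname{wt}D_1\ge J$. This is impossible, since both weights are at most $J/2$ and $\operatorname{mult}_PD_1<2$.

*Suppose that $\operatorname{wt}f>j$.* Then $h=\ell|_{x=0}\ne0$ is the initial form of $D$. For $\gimel=12$, the inequality of Lemma 4.3 forces $j=2$, so $u^2z^2$ is absent from $f$. Thus $\operatorname{mult}_PD\ge1>\operatorname{mult}_PD_1$, and so $\lambda>0$. Hence every irreducible factor of $\operatorname{in}f$ divides $h$.

Rename the variables so that $q=w$. If $F$ contains $w^2$, $w^2u$ or $w^2p$, then this monomial has weight $j+r$ and occurs in $\operatorname{in}f$. In the first two cases $h$ must contain a power of $w$. This power can only be $w^2$, which has the wrong weight. In the third case $h$ is a combination of $w$ and $p^{r-1}$. So $\operatorname{in}f$ is a cube and $r=2$, whence $\gimel=9$. But for $\gimel=9$ the form $f$ is a cubic with distinct roots, so this family is excluded in any case.

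There remain $\gimel=13,24$ with $r=2$. Here $\operatorname{in}f$ is a cubic without $w^3$, so $h=t$. After a change of $t$, the divisor $E$ is monomial with weights $(3,1,1)$ on $(t,x,w)$. By Lemma 2.1, $F$ contains $xw^2$. So $u\nmid\hat F$ and $\delta(y)=0$, while the other variables have $\delta>0$. Then $g\in\mathbb C[y]$, which is absurd. ∎

**Lemma 11.2.** *Let $E$ be crepant, with $\ell=x$, $J>r$ and $\operatorname{wt}y\ge J$. Let $j$ be the residue of $J$, and put $\phi=\operatorname{wt}f$. Then $\phi\ge J+r$, and one of the following holds.*

- *(I) $m=2$ and $J=r+1$.*
- *(II) $(\gimel,r,j)$ is $(5,2,1)$, $(5,3,2)$, $(13,5,3)$ or $(24,7,4)$. For a suitable naming of $p$ and $q$, we have $\beta(d-1)/a_q=r$.*

*Proof.* We have $\phi\ge J$ and $\operatorname{wt}D\ge J$. The larger of $\alpha/a_p$ and $\beta/a_q$ is at most $j$, and the smaller is at most $\frac1{m-1}$. Lemma 9.1 and the bound $D'\cdot\Gamma\le A^3$ give
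$$\operatorname{wt}D_1\le\max\Big\{\frac\alpha{a_p},\frac\beta{a_q}\Big\}+\frac{d\alpha\beta}{a_pa_q\phi}\le j+\frac{j(2r+1)}{j+r}<J.\tag{11.3}$$
Hence $\phi>J$, and so $\phi\ge J+r\ge j+2r$.

Thus $F$ contains no monomial $w^2$, $w^2u$ or $w^2p$ with $w$ a local variable, and $\gimel\ne9$. This leaves $\gimel\in\{2,5,8,13,24,25,46\}$. By quasismoothness, $f$ contains:

- $t^3$ for $\gimel=8,24$;
- $zt^3$ or $wt^2$ for $\gimel=13$;
- $z^5$ and one of $zt^3$, $wt^2$ for $\gimel=25$;
- $z^7$ and $t^3$ for $\gimel=46$.

Comparing their weights with $j+2r$ leaves case (II), or $m=2$ and $j=1$. In the latter case $\phi\le d=2r+1$, so $J=r+1$. ∎

**Lemma 11.4.** *In Lemma 11.2, suppose that $E=E'^-$ for a crepant divisor $E'$ with coordinate $\ell=x+h$, where $h$ has weight $J$. Then $h=0$.*

*Proof.* Suppose that $h\ne0$. We choose an irreducible factor $\psi(p,q)$ of $f$. Let $e$ be its degree and $\omega$ its weight. Let $\mu$ and $\eta$ be its multiplicities in $f$ and $h$. Put $\rho=\beta/a_q\le1$.

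In case (I), $\rho=1$, and $f$ and $h$ are forms in $p,q$ of degrees $2r+1$ and $r+1$. Choose $\psi$ with $\eta/\mu\le\frac35$. In case (II), take $\psi=p$. Then $J+r\le\phi\le\mu\alpha+\rho(d-\mu a_p)$. This gives $\mu\ge2$ and $\phi<\mu\alpha+r$. So $\eta\alpha\le J<\mu\alpha$.

Let $C=\{x=y=\psi=0\}$. If $\eta=0$, then intersecting $g$ with $C$ gives $J\le\rho$, which is false. So $1\le\eta<\mu$.

Filter along $C$ by $\nu(x)=\nu(y)=\mu$ and $\nu(\psi)=1$. The associated graded algebra is
$$\mathcal O_C[x,y,\psi]/(xF_x+yF_y+\psi^\mu f'),\qquad f'=f/\psi^\mu .$$
By quasismoothness, $F_x$ and $F_y$ have no common zero on $C$. So the quotient by $\psi$ is the symmetric algebra of $\mathcal O_C(d-2)$.

Let $\psi^b$ be the exact power of $\psi$ that divides the leading form of $g$. Then $\nu(g)=\mu\gamma+b$ for some $\gamma\ge0$. The coefficient of $x^\gamma\psi^b$ is a nonzero section of $\mathcal O_C(n-be+\gamma(d-2))$. Since $g|_{x=0}$ has initial form $h^n$, we have
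$$\mu\gamma+b\le\eta n .$$

Decompose the expansion of $g$ according to the weights of $E$. Take the lowest component in which $x^\gamma\psi^b$ has a nonzero coefficient modulo $\psi$. Write its weight as $n(J+r)-rt$. As $E'$ is crepant, this component is divisible by $\ell^t$ when $t>0$. The $\nu$-leading form of $\ell$ is a multiple of $\psi^\eta$, so $t\le b/\eta$. The order at $P$ of the coefficient is bounded by its degree. Therefore
$$n(J+r)-rb/\eta\le\gamma J+b\omega+\rho\big(n-be+\gamma(d-2)\big).$$

This inequality is linear in $(\gamma,b)$, and it fails at all three vertices of the triangle $\gamma,b\ge0$, $\mu\gamma+b\le\eta n$.

- At $(0,0)$ it reads $J+r\le\rho$.
- At $(0,\eta n)$ it reads $J\le\eta\omega+\rho(1-\eta e)$. But $\eta\omega\le J$, and $\omega<r$ if $e=1$.
- At $(\eta n/\mu,0)$ it reads $J+r\le\frac\eta\mu(J+\rho(d-2))+\rho$. In case (I) the right side is at most $\frac95r+1<2r+1$. In case (II) it is less than $J+\rho(d-1)=J+r$. ∎

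**Proposition 11.5.** *The case considered in this section does not occur.*

*Proof.* By Lemmas 11.1, 11.2 and 11.4 and induction on $J$, every crepant divisor with $J>r$ has a linear coordinate $\ell=x$ and satisfies $\delta(x),\delta(y)\le0$. The pencil $\langle x,y\rangle$ depends only on $P$, because $x^n$ is the part of order $n$ of the expansion of $g$ that involves only linear variables.

We claim that this pencil does not depend on $P$ either. This needs proof only for $\gimel=5$. Take the pencil given by the point of index $2$. In the notation of Lemma 11.4, the curve $C$ is the special line, $\mu\ge2$ and $\phi\le\mu+1$. By (11.3) we have $\operatorname{wt}D_1<\frac32$. Since $\operatorname{wt}D\ge3$, we get $\lambda\mu>1$. So $C$ has coefficient greater than $1$ in $D$.

The curve $\Gamma$ is singular at $O_w$, so the tangent variable at $O_w$ lies in $\langle x,y\rangle$. If the linear form $\ell$ at $O_w$ did not, it would be a local equation of $C$ on $T$. The initial form $\ell^n$ would then bound the coefficient of $C$ by $1$. This proves the claim.

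If a special curve is a centre, it lies in the base locus, so $x$ and $y$ vanish on it. Hence $x$ and $y$ are good. Lemma 3.2 gives $n=1$, a contradiction. ∎

*Proof of Theorem 1.3.* Assertion (2) follows from [CK] for $\gimel=1$, from Proposition 8.2 for $a_1\ge2$, and from Propositions 10.1 and 11.5 otherwise. Note that $a_1\le7$ in Example I.

By Proposition 3.1, the three constructions give Halphen pencils. Each pencil reached in (2) has general member birational to a K3 surface. This follows from Proposition 3.1, or from Proposition 6.1 when the pencil is $|a_1A|$ with $a_1\ge2$. So the same holds for every Halphen pencil, which proves (1). ∎
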